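\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\baselineskip 14pt

\begin{center}
{\large\bf Spin squeezing and Bell nonlocality: the exact threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\rule{\textwidth}{0.5pt}
{\small
Spin squeezing in the sense of Wineland, or in its local invariant form, implies entanglement of an arbitrary multiqubit state. Here we determine when it implies the stronger property of Bell nonlocality. For each contrast $0<C<1$ we express the exact threshold of the squeezing parameter $\xi^2$ through a variational problem for a single qubit. Every $N$-qubit state below the threshold violates a Bell inequality. Arbitrarily close above it there are, for large $N$, states with a local hidden variable model for all spin measurements. The threshold strictly improves on the witness of Wagner \textit{et al.}\ at every contrast. It is never smaller than $1/2$, and it behaves as $1-1/\ln(1/C)$ at low contrast, where the earlier threshold tends to $1/3$. It is always smaller than $1$, so that squeezed states with local models exist at every contrast.}

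\noindent\rule{\textwidth}{0.5pt}

\section*{\normalsize 1 Introduction}

Spin squeezed ensembles~\cite{ku,wineland} allow phase estimation below the shot-noise limit, and two collective measurements suffice to recognize them. It is therefore useful to know exactly which quantum correlations these two measurements certify. S{\o}rensen \textit{et al.}~\cite{sdcz} showed that a Wineland parameter $\xi<1$ requires entanglement. Usha Devi, Wang and Sanders~\cite{uws}, and Usha Devi and Sudha~\cite{source}, gave the same conclusion for a local unitary invariant parameter, suited to states without exchange symmetry. Squeezing also bounds the depth~\cite{sm} and the amount~\cite{fadel} of entanglement, and the criterion belongs to a larger family of optimal inequalities~\cite{toth}.

An entangled state may nevertheless admit a local hidden variable model~\cite{werner}. Following the discovery of many-body Bell inequalities built from two-body correlators~\cite{tura}, sufficiently strong squeezing was shown to exclude such models, and this regime has been reached experimentally~\cite{schmied,engelsen}. To our knowledge, the strongest criterion for qubits based on contrast and variance is that of Wagner \textit{et al.}~\cite{wagner}. Later work treats higher spins~\cite{mr}, witnesses which need higher moments~\cite{guo}, the optimization of permutation invariant inequalities~\cite{chen}, and the relation to the quantum Fisher information~\cite{frowis}. In this paper we improve the criterion of Ref.~\cite{wagner}, with no additional data, and show that the new criterion is optimal among those independent of the number of qubits. The improvement comes from Bell inequalities which contain correlators of all orders, although their Bell operator contains only one- and two-body terms.

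Section~2 recalls the squeezing parameters and the known criteria. Section~3 introduces the Bell inequalities and discusses two simple examples. Section~4 defines the threshold, states the results and gives an operational method for bounding the threshold. In Section~5 we prove nonlocality below the threshold, construct local states above it, and derive the explicit bounds. Section~6 contains a summary.

\section*{\normalsize 2 Spin squeezing}

Attach two orthogonal unit vectors $\hat n_{i0},\hat n_{i\bot}$ to each of $N\geq2$ qubits, and write
\be
Z_i=\vec\sigma_i\cdot\hat n_{i0},\quad X_i=\vec\sigma_i\cdot\hat n_{i\bot},\qquad
{\cal J}_0=\frac12\sum_i Z_i,\quad {\cal J}_\bot=\frac12\sum_i X_i .
\ee
The {\em contrast} $C$ and the normalized second moment $v$ of a state are
\be
\label{cv}
C=\frac{2\langle{\cal J}_0\rangle}{N},\qquad
v=\frac{4\langle{\cal J}_\bot^2\rangle}{N}=1+\frac1N\sum_{i\neq j}\langle X_iX_j\rangle ,
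\ee
and we put $\xi^2=v/C^2$. We assume $0<C<1$ throughout ($C=1$ occurs only for a product state).

If each $\hat n_{i0}$ points along the mean spin of the $i$th qubit, then $\langle{\cal J}_\bot\rangle=0$, and the minimum of $\xi$ over the $\hat n_{i\bot}$ is the local invariant parameter $\tilde\xi_2$ of Refs.~\cite{uws,source}. A common frame along the total mean spin gives, in the same way, the Wineland parameter $\xi_2$. Our criterion holds for any choice of frames, and so applies to both parameters.

We call a state $\varrho$ {\em local} if, for all unit vectors $\hat m_i$ and outcomes $\epsilon_i=\pm1$,
\be
\label{lhv}
\Tr\Big[\varrho\bigotimes_{i=1}^N\frac{I+\epsilon_i\,\vec\sigma_i\cdot\hat m_i}{2}\Big]
=\int d\nu(\lambda)\prod_{i=1}^N\frac{1+\epsilon_i\,a_i(\hat m_i,\lambda)}{2},
\ee
where $\nu$ is a positive measure independent of the settings and $|a_i|\leq1$. Local states form a convex set which contains the separable states and is invariant under local unitaries.

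The entanglement criterion of Refs.~\cite{sdcz,uws,source} and the Bell correlation witness of Ref.~\cite{wagner} read
\begin{align}
\mbox{separable}\ &\Longrightarrow\ v\geq C^2, \label{sep}\\
\mbox{local}\ &\Longrightarrow\ v\geq 1-\frac{C}{\artanh C}. \label{wag}
\end{align}
The right side of Eq.~(\ref{wag}) is $C^2/3+O(C^4)$. Thus the witness needs $\xi^2<1/3$, or $4.8$~dB of squeezing, if it is to apply at every contrast.

\section*{\normalsize 3 Bell inequalities with a two-body Bell operator}

Let $S$ be a finite set of angles, and let the observables on the $i$th qubit be
\be
\label{obs}
A_{i,\phi}=Z_i\cos\phi+X_i\sin\phi,\qquad \phi\in S .
\ee
A deterministic strategy for one qubit is a list of signs $a=(a_\phi)_{\phi\in S}$. Suppose that $w,f,g$ are real affine functions of $a$ such that
\be
\label{wfg}
w\geq0,\qquad g\geq0,\qquad wg\geq f^2\qquad\mbox{for every strategy.}
\ee
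Writing $w_i,f_i,g_i$ for their values on the strategy of the $i$th qubit, we have
\be
\label{bell}
{\cal B}=\sum_i g_i\prod_{l\neq i}w_l+\sum_{i\neq j}f_if_j\prod_{l\neq i,j}w_l\ \geq\ 0 .
\ee
Indeed, when all the $w_i$ are positive,
\[
{\cal B}=\Big(\prod_l w_l\Big)\Big[\Big(\sum_i\frac{f_i}{w_i}\Big)^2+\sum_i\frac{w_ig_i-f_i^2}{w_i^2}\Big],
\]
and the general case follows on replacing $w$ by $w+\epsilon$ and letting $\epsilon\to0$. Since ${\cal B}$ is affine in the strategy of each qubit, it is a linear combination of correlators with at most one setting per qubit. Hence $\langle{\cal B}\rangle\geq0$ is a Bell inequality.

Its quantum value is found by substituting $A_\phi$ for $a_\phi$, which turns $w,f,g$ into operators $\hat w,\hat f,\hat g$. If these have the form
\be
\label{ops}
\hat w=w_0I,\qquad \hat f=f_xX,\qquad \hat g=g_0I+g_zZ,
\ee
then Eq.~(\ref{cv}) gives, in every $N$-qubit state,
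\be
\label{val}
\langle{\cal B}\rangle=Nw_0^{N-2}\left[w_0(g_0+g_zC)-f_x^2(1-v)\right].
\ee
Constant $w$ gives two-body inequalities of the kind used in Ref.~\cite{wagner}. However, three or more of the observables (\ref{obs}) are linearly dependent, and so $\hat w$ can be a multiple of the identity {\em without $w$ being constant}. The two examples below show that Eq.~(\ref{sep}) leaves no room for improvement, whereas Eq.~(\ref{wag}) does.

\begin{enumerate}
\item For even $N$, take a product state in which half of the Bloch vectors are $(\sqrt{1-C^2},0,C)$ and half are $(-\sqrt{1-C^2},0,C)$. With $Z=\sigma_z$ and $X=\sigma_x$ it has $v=C^2$. Thus $\xi^2=1$ is the exact threshold for entanglement at every contrast.

\item Take three settings $0,\pm\phi$, with $\cos\phi=c\in(0,1)$ and outcomes $a_0,a_\pm$. Put $\bar a=(a_++a_-)/2$ and
\be
w=1+c-\bar a+c\,a_0,\qquad g=1+c-\bar a-c\,a_0,\qquad f=\sqrt{1+2c}\;\frac{a_+-a_-}{2}.
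\ee
Both $w$ and $g$ are non-negative. If $a_+=a_-$ then $f=0$, and otherwise $wg=1+2c=f^2$. So Eq.~(\ref{wfg}) holds. The operators are
\[
\hat w=(1+c)I,\qquad \hat g=(1+c)I-2cZ,\qquad \hat f=\sqrt{(1+2c)(1-c^2)}\,X,
\]
and Eq.~(\ref{val}) becomes $\langle{\cal B}\rangle=N(1+c)^{N-1}[(1+c-2c^2)v-2c(C-c)]$. Choosing $c=C/2$, we find
\be
\label{three}
\mbox{local}\ \Longrightarrow\ \xi^2\geq\frac{1}{2+C-C^2}\geq\frac49 .
\ee
At $C=1/2$, for instance, Eq.~(\ref{wag}) detects only $\xi^2<0.359\ldots$, although it uses arbitrarily many settings.
\end{enumerate}

\section*{\normalsize 4 The optimal spin squeezing criterion for nonlocality}

By a {\em single-qubit model} with parameters $(C,t,C')$ we mean a positive measure $\mu$, two real square integrable functions $p,q$, and for every angle $\phi$ a measurable function $a_\phi$ with $|a_\phi|\leq1$, such that
\be
\label{model}
\int\begin{pmatrix}p^2&pq\\pq&q^2\end{pmatrix}d\mu=I,\qquad
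\int a_\phi\begin{pmatrix}p^2&pq\\pq&q^2\end{pmatrix}d\mu=D_\phi\equiv
\begin{pmatrix}C\cos\phi&t\sin\phi\\ t\sin\phi&C'\cos\phi\end{pmatrix}.
\ee
In the language of steering~\cite{wjd}, this is a local hidden state model for the matrices $(I\pm D_\phi)/4$. Clearly $|C'|\leq1$ and $|t|\leq1$, and we may take $t\geq0$. We define
\be
\label{tau}
\tau(C)=\sup\{t^2:\ \mbox{a model $(C,t,C')$ exists for some $C'$}\},\qquad
\xi_B^2(C)=\frac{1-\tau(C)}{C^2}.
\ee
Our main result is that $\xi_B$ is the exact threshold for nonlocality.

\begin{itemize}
\item[(A)] {\em For every $N$, every $N$-qubit state with $v<1-\tau(C)$ violates a Bell inequality of the form (\ref{bell}). The finitely many settings depend only on $v$ and $C$.}
\item[(B)] {\em If $1-\tau(C)<v<1$, then for all sufficiently large $N$ there is a local $N$-qubit state with these values of $v$ and $C$. It can be chosen permutation invariant, with the mean spin of each qubit along $\hat n_0$.}
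\end{itemize}
The threshold has the following properties.
\begin{itemize}
\item[(i)] $1-\tau(C)>1-C/\artanh C$ {\em for every $0<C<1$.}
\item[(ii)] $\xi_B^2(C)\geq1/2$ {\em for every $0<C<1$.}
\item[(iii)] $\xi_B^2(C)<1$ {\em for every $0<C<1$, and} $\xi_B^2\big(\frac{8}{3\pi}\big)\leq(9\pi^2-48)/64<0.638$.
\item[(iv)] $\xi_B^2(C)=1-[1+o(1)]/\ln(1/C)$ {\em as $C\to0$.}
\end{itemize}
All six statements are proved in Section~5. We first record two elementary facts.

The function $\tau$ is non-increasing. This is because a convex combination of $a_\phi$ and $a_{\pi-\phi}$ reduces $C$ and $C'$ by any desired common factor and leaves $t$ unchanged.

Next, the models form a compact family. On pushing $(p^2+q^2)\,d\mu$ forward to the direction of $(p,q)$, we may take $\mu$ to be a measure of mass $2$ on the unit circle. The functions $a_\phi$ then correspond to signed measures lying between $-\mu$ and $\mu$. Consider a sequence of such models with fixed $C$, the $n$th being required to satisfy Eq.~(\ref{model}) only for $\phi\in S_n$, where the sets $S_n$ increase to a dense set. Pass to a subsequence along which $\mu$ converges weakly and $t,C'$ converge. For any $\phi$, choose $\phi_n\in S_n$ tending to $\phi$. A weak limit point of the corresponding signed measures lies between $-\mu$ and $\mu$, and its density is a function $a_\phi$ obeying Eq.~(\ref{model}). It follows that {\em the supremum in Eq.~(\ref{tau}) is attained}, and that {\em for $t^2>\tau(C)$ there is a finite set of angles on which Eq.~(\ref{model}) has no solution for any $C'$}.

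\subsection*{\normalsize 4.1 Operational approach to bounding $\tau(C)$}

{\em Upper bounds.} Let $0<s<1$ and $\bar s=\sqrt{1-s^2}$. For real numbers with $U=\sqrt{V^2+H^2}$ we have the identity
\be
\label{id}
\frac12\int_{-\bar s}^{\bar s}\Big|V+\frac{Uy}{\sqrt{y^2+s^2}}\Big|\,dy
+\frac12\int_{-s}^{s}\Big|H+\frac{Vy}{\sqrt{1-y^2}}\Big|\,dy=U .
\ee
(Its limit $s\to1$ underlies the planar steering inequality of Ref.~\cite{jw}.) To verify it, we may take $U=1$ and $V,H\geq0$.

If $V\geq\bar s$, the first integrand has constant sign and the first term is $\bar sV$. The second term is half the total variation of $Hy-V\sqrt{1-y^2}$. This convex function has its minimum $-1$ at $y=-H\in[-s,s]$, so the second term is $1-\bar sV$.

If $V\leq\bar s$, then $H\geq s$, the second integrand has constant sign and the second term is $sH$. The first term is half the total variation of $Vy+\sqrt{y^2+s^2}$. This convex function has its minimum $sH$ at $y=-sV/H\in[-\bar s,\bar s]$, so the first term is $1-sH$. This proves Eq.~(\ref{id}).

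Now choose functions $\alpha,\beta$ with values in $[0,1]$ such that
\be
\label{k}
\int_0^{\bar s}\frac{y\,\alpha(y)}{\sqrt{y^2+s^2}}\,dy=\int_0^s\beta(y)\,dy=k,
\ee
and put $\Phi=1-\delta_1-\delta_2$, where
\be
\label{deltas}
\delta_1=\int_0^{\bar s}\big(1-\sqrt{1-\alpha^2}\,\big)\,dy,\qquad
\delta_2=\int_0^s\big(1-\sqrt{1-\beta^2}\,\big)\frac{y\,dy}{\sqrt{1-y^2}} .
\ee
Given a model and a real $\kappa$, insert $U=p^2+\kappa^2q^2$, $V=2\kappa pq$, $H=p^2-\kappa^2q^2$ in Eq.~(\ref{id}) and integrate over $\mu$. At each $y$ we use $\int|F|\,d\mu\geq\int a_\phi F\,d\mu$, taking
\[
(\sin\phi,\cos\phi)=\big(\sqrt{1-\alpha^2},\ \alpha\sgn y\big)\quad\mbox{and}\quad
\big(\sqrt{1-\beta^2}\,\sgn y,\ \beta\big)
\]
in the first and second integrals respectively, with $\alpha,\beta$ evaluated at $|y|$. Equation~(\ref{model}) then gives
\[
1+\kappa^2\geq2\kappa t\,\Phi+k(C+\kappa^2C')+k(C-\kappa^2C').
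\]
The unknown $C'$ cancels, and the choice $\kappa=t\Phi$ leads to
\be
\label{upper}
\Phi^2\,\tau(C)\leq1-2kC .
\ee
We shall always take
\[
\alpha(y)=\frac{k}{\Gamma}\frac{y}{\sqrt{y^2+s^2}},\qquad
\Gamma=\int_0^{\bar s}\frac{y^2\,dy}{y^2+s^2}=\bar s-s\arccos s,
\]
which is admissible when $k\leq\Gamma$. Since $\int_0^{\bar s}\alpha^2dy=k^2/\Gamma$, $\alpha\leq k/\Gamma$ and $d\Gamma/ds=-\arccos s\geq s-\pi/2$, we obtain
\be
\label{d1}
\delta_1\leq\frac{k^2}{\Gamma+\sqrt{\Gamma^2-k^2}},\qquad 2\Gamma\geq2-\pi s+s^2 .
\ee

{\em Lower bounds.} For $z,b,t_0>0$ consider the real matrices
\[
G(\theta)=z\cos\theta\,I+b\cos\theta\,\sigma_z+t_0\sin\theta\,\sigma_x ,
\]
and let $G_+(\theta)$ be the positive part of $G(\theta)$. Since $G(\theta+\pi)=-G(\theta)$, the usual half-circle responses~\cite{werner,jw} give
\[
\frac12\int_0^{2\pi}\sgn[\cos(\theta-\phi)]\,G_+(\theta)\,d\theta=G(\phi),\qquad
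\frac12\int_0^{2\pi}G_+(\theta)\,d\theta=m_0I+m_1\sigma_z .
\]
Here, with $R(\theta)=(t_0^2\sin^2\theta+b^2\cos^2\theta)^{1/2}$,
\be
\label{m01}
m_0=\int_0^{\pi/2}\max(z\cos\theta,R)\,d\theta,\qquad
m_1=\int_0^{\pi/2}b\cos\theta\,\min\Big(1,\frac{z\cos\theta}{R}\Big)d\theta\in[0,b].
\ee
Decomposing each $G_+(\theta)$ into matrices of rank one and normalizing $p$ and $q$ produces a model. Therefore
\be
\label{lower}
\tau\Big(\frac{z+b}{m_0+m_1}\Big)\geq\frac{t_0^2}{m_0^2-m_1^2}.
\ee
In particular, let $z<1$, $t_0=\sqrt{1-z^2}$ and $R_0=\max(z\cos\theta,t_0\sin\theta)$. The integrand of $m_0$ is at most $R_0+b^2\cos^2\theta/(2R_0)$. Splitting the integral at $\theta=\arcsin z$ gives $m_0\leq1+b^2\Lambda/2$, where $\Lambda=\artanh(t_0)/t_0$. By Eq.~(\ref{lower}) and the monotonicity of $\tau$,
\be
\label{lower2}
1-\tau(C)\leq z^2+b^2\Lambda\qquad\mbox{whenever}\qquad C\,(1+b+b^2\Lambda/2)\leq z+b .
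\ee

\section*{\normalsize 5 Relationship between spin squeezing and Bell nonlocality}

We now show that the single-qubit problem (\ref{model}) governs the $N$-qubit problem in both directions. A different link between a single-qubit property and multipartite nonlocality, concerning measurements rather than states, was found in Ref.~\cite{plavala}.

\subsection*{\normalsize 5.1 Nonlocality below the threshold}

To prove (A) we use the standard duality between local hidden state models and steering inequalities~\cite{cs}. Put $t=\sqrt{1-v}$, so that $t^2>\tau(C)$. By Section~4 there is a finite set $S$ on which Eq.~(\ref{model}) has no solution for any $C'$. We may enlarge $S$ so that $0\in S=-S$.

Let ${\cal K}$ be the convex cone of all lists of matrices
\[
\Big(\sum_aP_a,\ \Big(\sum_a a_\phi P_a\Big)_{\phi\in S}\Big),
\]
where $a$ runs over the strategies and the $P_a$ are real positive semidefinite $2\times2$ matrices. Write the list $(I,(D_\phi)_{\phi\in S})$ as $Y_0+C'Y_1$. If it belonged to ${\cal K}$, the spectral decompositions of the $P_a$ would solve Eq.~(\ref{model}) on $S$. Hence $Y_0\notin{\cal K}+\mathbb RY_1$.

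The latter cone is closed. Indeed, the first entry of $Y_1$ vanishes, so along a convergent sequence the $P_a$ are bounded, and then so is the coefficient of $Y_1\neq0$. There is consequently a linear functional, given by real symmetric matrices $(Q,(Q_\phi))$, which is non-negative on ${\cal K}$, zero on $Y_1$ and negative on $Y_0$. Define
\[
\begin{pmatrix}g&-f\\-f&w\end{pmatrix}=Q+\sum_{\phi\in S}a_\phi Q_\phi .
\]
Non-negativity on ${\cal K}$ is precisely Eq.~(\ref{wfg}). On expanding $\hat w=w_0I+w_xX+w_zZ$, and likewise $\hat f$ and $\hat g$, the other two conditions become
\be
\label{dual}
w_z=0,\qquad g_0+g_zC+w_0<2tf_x .
\ee
Next replace $w,g$ by their even parts, and $f$ by its odd part, under the exchange $a_\phi\leftrightarrow a_{-\phi}$. The new matrix is an average of two positive semidefinite matrices, so Eq.~(\ref{wfg}) is preserved. Equation~(\ref{dual}) is unchanged, and the operators now have the form (\ref{ops}). Finally, $w_0$ is the average of $w$ over all strategies, so we can ensure $w_0>0$ by adding a small positive constant to $w$. Equations~(\ref{val}) and (\ref{dual}) give
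\[
\langle{\cal B}\rangle<Nw_0^{N-2}\left[2tf_xw_0-w_0^2-t^2f_x^2\right]=-Nw_0^{N-2}(w_0-tf_x)^2\leq0,
\]
which establishes (A).

\subsection*{\normalsize 5.2 Local states above the threshold}

We turn to (B), and take $Z=\sigma_z$, $X=\sigma_x$ on every qubit. Multipartite local models have been built from local hidden state models before~\cite{ta,bowles}. The difficulty here is that the operator obtained in this way need not be positive. We first construct the operator, then make it positive, and finally restore its mean spin.

{\em A local operator.} Fix a model with $t^2=\tau(C)$, and let $\rho=(I+C\sigma_z)/2$ and $\rho'=(I+C'\sigma_z)/2$. Let $u,u'$ be independent copies of a bounded real random variable, with $\mathbb E$ denoting the average over them. Define
\be
T_{uu'}=\rho+\frac{it(u-u')}{2\sqrt N}\,\sigma_x+\frac{uu'}{N}\,\rho',\qquad
\Omega=\mathbb E\,T_{uu'}^{\otimes N}=\Omega^\dagger .
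\ee
For any unit vector $\hat m=(r\sin\phi,m_y,r\cos\phi)$, Eq.~(\ref{model}) gives
\[
\Tr\big[T_{uu'}(I\pm\vec\sigma\cdot\hat m)\big]
=\int(1\pm ra_\phi)\Big(p+\frac{iuq}{\sqrt N}\Big)\Big(p-\frac{iu'q}{\sqrt N}\Big)d\mu .
\]
Hence $\Omega$ satisfies Eq.~(\ref{lhv}), with responses $ra_\phi$ and the positive measure
\[
d\nu=\Big|\mathbb E\prod_{l=1}^N\Big(p_l+\frac{iuq_l}{\sqrt N}\Big)\Big|^2d\mu^{\otimes N}.
\]
Put $W=\mathbb E\,e^{uu'}$. As $N\to\infty$, the marginal of $\Omega$ on any fixed number $n$ of qubits tends to $W\rho^{\otimes n}$, and
\be
\label{chi}
(N-1)\Tr[\Omega X_1X_2]\to-t^2\chi W,\qquad \chi=\frac1W\,\mathbb E\big[(u-u')^2e^{uu'}\big].
\ee
A centred Gaussian $u$ of variance $\gamma<1$ gives $\chi=2\gamma/(1+\gamma)$. By truncating it, we can make $\chi$ as close to $1$ as we wish with a bounded $u$, which is fixed from now on.

{\em Positivity.} Let a bar denote the average over collective rotations about the $x$ axis. This preserves the form (\ref{lhv}) and the correlator $X_1X_2$. In the eigenbasis of $\sigma_x$,
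\[
T_{uu'}=\frac12\begin{pmatrix}Fe^{i\vartheta}&B\\B&Fe^{-i\vartheta}\end{pmatrix},
\]
where, with $x=uu'+t^2(u-u')^2/2$ and $y=C'uu'/C$,
\[
F=1+\frac xN+O(N^{-2}),\qquad B=C\Big(1+\frac yN\Big),\qquad
\vartheta=\frac{t(u-u')}{\sqrt N}+O(N^{-3/2}).
\]
On each multiplet of total spin $j$, the operator $T^{\otimes N}$ acts as $(\det T)^{N/2-j}$ times the $2j$th symmetric power of $T$. Therefore $\overline{T_{uu'}^{\otimes N}}$ is a scalar on the subspace of total spin $j$ and $J_x=m$, namely
\be
\label{eig}
\omega_{uu'}(j,m)=\frac{e^{2im\vartheta}}{2^N}(F^2-B^2)^{N/2-j}
\sum_l\binom{j+m}{l}\binom{j-m}{l}F^{2j-2l}B^{2l}.
\ee
The eigenvalues of $\overline{\rho^{\otimes N}}$ are $\omega_{00}>0$. Apart from the phase, the ratio of the $l$th terms of $\omega_{uu'}$ and $\omega_{00}$ is
\be
\label{ratio}
\exp\left[\Big(1-\frac{2j}N\Big)\frac{x-C^2y}{1-C^2}+\frac{2(j-l)}N\,x+\frac{2l}N\,y+O(N^{-1})\right],
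\ee
uniformly in all the variables. In particular $|\omega_{uu'}|\leq K\omega_{00}$ for large $N$, with a constant $K$.

Consider now any sequence of labels with $2j/N\to C$ and $m/N\to0$. Successive terms of $\omega_{00}$ are in the ratio $C^2(j+m-l)(j-m-l)/(l+1)^2$. This ratio decreases with $l$, and it stays away from $1$ outside any fixed neighbourhood of $2l/N=C^2/(1+C)$. The terms thus decay geometrically on both sides, and the sum concentrates at that value of $2l/N$. There the exponent in Eq.~(\ref{ratio}) tends to
\[
\frac{x-C^2y}{1+C}+\frac{Cx}{1+C}+\frac{C^2y}{1+C}=x .
\]
With $h(u)=\exp(t^2u^2/2+2imtu/\sqrt N)$ we obtain
\be
\frac{\mathbb E\,\omega_{uu'}}{\omega_{00}}
=\mathbb E\big[e^{(1-t^2)uu'}h(u)h(u')^*\big]+o(1)
=\sum_{n\geq0}\frac{(1-t^2)^n}{n!}\big|\mathbb E\,u^nh(u)\big|^2+o(1).
\ee
The last sum is non-negative because $t\leq1$. As the sequence was arbitrary, for each $\epsilon>0$ there is a $\delta>0$ such that, for large $N$, the eigenvalues of $\overline\Omega+\epsilon\,\overline{\rho^{\otimes N}}$ are non-negative whenever $|2j/N-C|\leq\delta$ and $|m|\leq\delta N$.

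In the state $\rho^{\otimes N}$, the event $|2j/N-C|>\delta$ has exponentially small probability by the Keyl--Werner theorem~\cite{kw}. So does the event $|m|>\delta N$, by Hoeffding's inequality. Since $|\omega_{uu'}|\leq K\omega_{00}$, the negative part $\Delta\geq0$ of $\overline\Omega+\epsilon\,\overline{\rho^{\otimes N}}$ has exponentially small trace.

We now use the de Finetti reduction of Ref.~\cite{ckr}: there is a separable state $\Sigma_N=\int\sigma^{\otimes N}d\sigma$ such that every permutation invariant $N$-qubit state is bounded above by $(N+1)^3\Sigma_N$. As $\Delta$ is permutation invariant, the operator
\be
\varrho_N\propto\overline\Omega+\epsilon\,\overline{\rho^{\otimes N}}+(N+1)^3(\Tr\Delta)\,\Sigma_N
\ee
is positive. Each of its three terms has the form (\ref{lhv}), so $\varrho_N$ is a local state. The last term is exponentially small. The $n$-qubit marginals of $\varrho_N$ therefore tend to $\overline{\rho^{\otimes n}}$, and by Eq.~(\ref{chi}) its value of $v$ tends to $1-t^2\chi W/(W+\epsilon)$. This is as close to $1-\tau(C)$ as we wish.

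{\em The mean spin.} The average over rotations has removed the mean spin. To restore it, start from $\varrho_{N+2n}$ and measure $\sigma_y$ on $n$ qubits and $\sigma_z$ on $n$ others. Apply to the remaining $N$ qubits the rotation about the $x$ axis which takes the observed mean vector to the positive $z$ axis, and average over the outcomes.

Each conditional state is local, since conditioning only multiplies $d\nu$ by the response probabilities of the measured qubits. The final state is thus local, and its correlator $\langle X_1X_2\rangle$ is unchanged. As $N\to\infty$, its contrast tends to the contrast produced by the same procedure from $\overline{\rho^{\otimes(2n+1)}}$. The latter tends to $C$ as $n\to\infty$, by the law of large numbers. Averaging with the collective rotation by $\pi$ about $z$ puts the mean spin exactly along $z$.

For all large $N$ we have thus found local states whose second moment and contrast lie as close as we wish to $(1-\tau(C),C)$. The two product states polarized along $\pm z$ give the points $(1,\pm1)$. The prescribed point $(v,C)$ is interior to the triangle with these three vertices, so a suitable mixture attains it exactly. This completes the proof of (B).

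\subsection*{\normalsize 5.3 The amount of squeezing needed for nonlocality}

(i) {\em Comparison with the two-body witness.} Take a model with $t>0$. For real $y$ define $\phi(y)$ by $(\sin\phi,\cos\phi)=(t,-yC)/\sqrt{t^2+y^2C^2}$. Then
\be
\label{w1}
\sqrt{t^2+y^2C^2}=\int a_{\phi(y)}(pq-yp^2)\,d\mu\leq\int|pq-yp^2|\,d\mu .
\ee
Moreover $\int_{-L}^L|pq-yp^2|\,dy\leq q^2+L^2p^2$, with equality only if $|q|\leq L|p|$. Integrating Eq.~(\ref{w1}) over $[-L,L]$ with $L=t/\sqrt{1-C^2}$ gives
\[
L^2+\frac{t^2}{C}\artanh C\leq1+L^2 .
\]
Thus $t^2\leq C/\artanh C$, which recovers Eq.~(\ref{wag}).

Suppose that equality holds. Then $|q|\leq L|p|$ almost everywhere, and Eq.~(\ref{w1}) is an equality for all $|y|\leq L$. Let $P$ be the distribution of $r=q/p$ under the probability measure $p^2d\mu$. Differentiating $\int|r-y|\,dP=\sqrt{t^2+y^2C^2}$ twice shows that $P$ has a positive continuous density on $(-L,L)$. For $|y|<L$, equality in Eq.~(\ref{w1}) also forces $a_{\phi(y)}=\sgn(r-y)$ almost everywhere for $p^2d\mu$. Hence
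\[
C\cos\phi(y)=\int\sgn(r-y)\,dP,\qquad C'\cos\phi(y)=\int r^2\sgn(r-y)\,dP .
\]
Comparing the derivatives in $y$, we find $Cy^2=C'$ throughout $(-L,L)$, which is impossible. Since the supremum defining $\tau$ is attained, (i) follows.

\medskip
(ii) {\em A bound valid at every contrast.} Put
\[
k=\frac{C}{2+C^2}\leq\frac13,\qquad \eta=\frac{C^2}{2+C^2}\leq\frac13,
\]
so that $kC=\eta$ and $2k^2=\eta(1-\eta)$. It suffices to achieve $\Phi\geq\sqrt{1-\eta}$, for then Eq.~(\ref{upper}) gives $\tau\leq(1-2\eta)/(1-\eta)=1-C^2/2$.

We choose $s=\pi k/(2\sqrt2)$ and $\beta(y)=\cos[\pi y/(4s)]$, which satisfy Eq.~(\ref{k}). Let $d=2-3.49k>5/6$. By Eq.~(\ref{d1}),
\[
2\Gamma\geq d+1.2k^2\geq d+k^2/d .
\]
It follows that $\Gamma\geq k$ and $d\leq\Gamma+\sqrt{\Gamma^2-k^2}$, and therefore $\delta_1\leq k^2/d$.

To bound $\delta_2$, note that $s^2<0.138$ and that $(1-r)^{-1/2}\leq1+0.56r$ for $0\leq r\leq0.138$. Using also $\sin(\pi x/4)\geq x/\sqrt2$ on $[0,1]$, we have
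\begin{align*}
\int_0^1x\Big(1-\sin\frac{\pi x}4\Big)dx&=\frac12-\frac{2\sqrt2(4-\pi)}{\pi^2}<0.254,\\
\int_0^1x^3\Big(1-\sin\frac{\pi x}4\Big)dx&\leq\frac14-\frac1{5\sqrt2}<0.109 .
\end{align*}
The substitution $y=sx$ in Eq.~(\ref{deltas}) now gives
\[
\delta_2\leq s^2\,(0.254+0.56\times0.138\times0.109)<0.324\,k^2 .
\]
Since $1-\sqrt{1-\eta}\geq\frac\eta2\big(1+\frac\eta4+\frac{\eta^2}8\big)$, the required bound on $\Phi$ follows from
\be
\label{poly}
d\,\big(0.676+0.574\eta+\eta^2/8\big)-(1-\eta)\geq0 .
\ee
The quadratic $6.48k^2-3.49k+0.47$ has negative discriminant. Thus
\[
d\geq1.53-6.48k^2=1.53-3.24\eta(1-\eta)\geq0.81 .
\]
We use the last bound on $d$ for the term $\eta^2/8$ and the first for the other two terms. The left side of Eq.~(\ref{poly}) is then at least
\[
0.034-0.313\eta+0.43\eta^2+1.85\eta^3 .
\]
This cubic is convex for $\eta\geq0$, and its tangent at $\eta=0.175$ lies above $0.001+0.007\eta$ there. It is therefore positive, which proves (ii).

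\medskip
(iii) {\em Squeezed states which are local.} Fix $C$ and take $z=C-b(1-C)/2$ with $b>0$ small. The condition in Eq.~(\ref{lower2}) is satisfied, and
\[
1-\tau(C)\leq C^2-bC(1-C)+O(b^2)<C^2 .
\]
For the explicit value, put $z=b=t_0=1$ in Eq.~(\ref{m01}), so that $m_0=\pi/2$ and $m_1=\pi/4$. Equation~(\ref{lower}) gives $\tau\big(\frac8{3\pi}\big)\geq\frac{16}{3\pi^2}$, that is, $\xi_B^2\leq(9\pi^2-48)/64$ at this contrast.

\medskip
(iv) {\em Low contrast.} Let $\ell=\ln(1/C)\to\infty$. In Eq.~(\ref{upper}) take $k=C$ and $s=\ell^{-2}$, with
\[
\beta(y)=\frac{k}{y\ln(s/k)}\quad(k\leq y\leq s),\qquad \beta(y)=0\quad(y<k).
\]
Equation~(\ref{d1}) gives $\delta_1\leq\frac12C^2[1+O(\ell^{-2})]$. Since $\beta\to0$ uniformly and $\ln(s/k)\sim\ell$, we also have $\delta_2=[1+o(1)]\,C^2/(2\ell)$. Therefore
\[
\tau(C)\leq\frac{1-2C^2}{(1-\delta_1-\delta_2)^2}\leq1-C^2+[1+o(1)]\frac{C^2}{\ell}.
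\]
For the opposite bound, take $b=C/\ell$ and $z=C-b+C^2$. Then $\Lambda=\ell+O(1)$, and the condition in Eq.~(\ref{lower2}) holds for small $C$. We obtain
\[
1-\tau(C)\leq C^2\Big[1-\frac1\ell+O(\ell^{-2})\Big].
\]
The two estimates together prove (iv).

\section*{\normalsize 6 Conclusion}

The condition $\tilde\xi_2<1$ is the optimal spin squeezing criterion for entanglement, and we have shown that $\tilde\xi_2<\xi_B(C)$ plays the same role for Bell nonlocality. The criterion requires neither purity nor exchange symmetry, and it is strictly stronger than the witness of Ref.~\cite{wagner} at every contrast. In particular, $\tilde\xi_2^2<1/2$ (about $3$~dB) always implies nonlocality, while $\tilde\xi_2^2<0.638$ does not. Any fixed amount of squeezing implies nonlocality if the contrast is low enough.

As with earlier witnesses, the reduction of the Bell expression to two collective moments assumes calibrated spin measurements. A device-independent test would have to estimate the higher correlators in Eq.~(\ref{bell}). Our local models cover projective measurements, and we have not decided whether generalized measurements shift the threshold. A closed form for $\tau(C)$, and the exact value of $\inf_C\xi_B^2(C)$ between $1/2$ and $0.638$, also remain open.

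\renewcommand{\refname}{\normalsize References}
\end{document}
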